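\documentclass[12pt]{amsart}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,bottom=2.5cm,top=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\one{\mathbf 1}
\def\ldim{\underline{\dim}_B\,}
\def\udim{\overline{\dim}_B\,}
\def\dist{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{A crystallographic restriction for spectra and cut-and-project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that an aperiodic cut-and-project set of cyclotomic integers with $n$-fold symmetry can have both $O(R^2)$ local configurations of radius $R$ and a non-fractal acceptance window if and only if $n$ is $5$, $8$, $10$ or $12$. For all other orders we prove an inequality between the number of configurations and the roughness of the window. It gives a gap in the box dimension of the boundary, without any assumption of self-similarity, and it applies to the spectra of all Pisot-cyclotomic units of degree at least three. For almost every cut-and-project scheme in $\R^d$ with internal dimension greater than $d$, we show that a bound $O(R^d)$ forces the window to have infinite perimeter.
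\end{abstract}
\maketitle

\section{Introduction}

The non-crystallographic rotation axes found in metallic quasicrystals, beginning with~\cite{Shechtman}, have order $5$, $8$, $10$ or $12$. Their mathematical models show no such limitation at first sight. Let $\omega=\exp\frac{2\pi i}{n}$, where $\phi(n)\geq4$. The Galois conjugates of $x\in\Z[\omega]$ other than $x$ and $\bar x$ determine a point $x^\star$ in a Euclidean space of dimension $m=\phi(n)-2$, and any symmetric acceptance window $\Omega$ in that space gives a quasilattice
\[
\Sigma(\Omega)=\{x\in\Z[\omega]: x^\star\in\Omega\}
\]
with $n$-fold symmetry.

Hare, Mas\'akov\'a and V\'avra~\cite{HMV} compared these cut-and-project sets with the spectra
\[
X^\A(\beta)=\Big\{\sum_{j=0}^k a_j\beta^j : k\in\N,\ a_j\in\A\Big\}.
\]
Their base $\beta$ is Pisot-cyclotomic, that is, a Pisot number with $\Z[\beta]=\Z[2\cos\frac{2\pi}n]$, and their digits are $0$ and the powers of $\omega$. For the golden ratio and $n=10$ they obtained a cut-and-project set with a decagonal window and five Voronoi tiles. For the cubic orders $7$, $14$ and $18$ they found no reasonable window and more than $150$ tiles. Would another base, another alphabet, or an entirely different construction do better? We prove that there is an obstruction which depends only on $n$.

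For a set $\Lambda\subset\R^d$, let $p_\Lambda(R)$ be the number of its local configurations $(\Lambda-x)\cap B_R(0)$, $x\in\Lambda$, where $B_R$ denotes a closed ball. The classical pentagonal and octagonal models have the following two properties.
\begin{enumerate}[(i)]
\item\label{pr:low} Low complexity: $p_{\Sigma(\Omega)}(R)=O(R^2)$.
\item\label{pr:tame} Non-fractal window: the lower box dimension $\ldim\partial\Omega$ has its least possible value $m-1$.
\end{enumerate}
Property~\eqref{pr:low} holds for every spectrum of finite local complexity with $0\in\A$, and for every linearly repetitive set, the model of perfect order proposed by Lagarias and Pleasants~\cite{LP}. Property~\eqref{pr:tame} holds for convex and for piecewise smooth windows. Either property alone can be achieved for every $n$. Our main result is that a quasilattice with $n$-fold symmetry can have both precisely when $n\in\{5,8,10,12\}$, see Theorem~\ref{thm:restriction}.

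The obstruction is quantitative. Put
\[
D(v)=|\Omega\,\triangle\,(\Omega+v)|,
\]
where $|\cdot|$ is the Lebesgue measure. Up to a constant factor, this is the density of the points which appear or disappear under the phason shift $v$. Suppose that $\phi(n)\geq6$, that $\Omega$ is symmetric, and that $p_{\Sigma(\Omega)}(r)\leq\kappa r^2$ for $1\leq r\leq R$, where $\kappa\geq2$. In Theorem~\ref{thm:main} we show that
\[
\max_{|v|\leq1/R}D(v)\;\geq\; c\,R^{-1+c\kappa^{-\alpha}},
\]
with $\alpha=\alpha(n)$ and $c=c(\Omega)>0$. For general cut-and-project schemes we prove a qualitative statement, Theorem~\ref{thm:general}. One of its consequences is that, for almost every translation of a torus of dimension at least two, the pieces of a natural coding of linear complexity have infinite perimeter.

Earlier results of this kind assume that the window is a polytope, or that the structure is self-similar. For polytopal windows the growth of the complexity was determined by Julien~\cite{Julien} and by Koivusalo and Walton~\cite{KW1}, who also characterized linear repetitivity for a large class of them~\cite{KW2}. Their formulas involve the lattice vectors parallel to the faces of the window. In the self-similar setting, Bowen~\cite{Bowen} proved that Markov partitions of hyperbolic automorphisms of the $3$-torus are not piecewise smooth, and Cawley~\cite{Cawley} showed that smooth partitions come only from products of automorphisms of the $2$-torus. A physical argument in favour of quadratic irrationalities was given by Levitov~\cite{Levitov}. Here we have neither faces nor an inflation rule to work with. We find an almost flat piece of the boundary by a choice of scale, and we use the bound on the complexity to show that its normal is almost rational.

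\section{Local configurations and the acceptance window}\label{sec:general}

We begin with a general cut-and-project scheme, see~\cite{Moody}. It consists of the physical space $E=\R^d$, the internal space $H=\R^m$, and a lattice $L\subset E\times H$ whose projection to $H$ is dense. We write $\ell=(\ell_E,\ell_H)$, and $L^*$ denotes the dual lattice. By a \emph{window} we mean a bounded set $\Omega\subset H$ with non-empty interior and $|\partial\Omega|=0$. It defines the set $\Sigma(\Omega)=\{\ell_E:\ell\in L,\ \ell_H\in\Omega\}$. Unless stated otherwise, $c$ and $C$ are positive constants which depend only on $L$ and $\Omega$ and may change from line to line.

For $y\in\Omega$ put
\[
P_R(y)=\{\ell\in L: |\ell_E|\leq R,\ y+\ell_H\in\Omega\},
\]
and let $p_\Omega(R)$ be the number of values which $P_R$ takes on sets of positive measure. The function $P_R$ has finitely many values and is locally constant outside a null set. Hence each value counted by $p_\Omega(R)$ is taken at some point $\ell_H$. If $L$ projects injectively to $E$, we therefore have
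\begin{equation}\label{eq:pp}
p_\Omega(R)\leq p_{\Sigma(\Omega)}(R).
\end{equation}

The function $D$ is continuous, even and subadditive. Since $D(kv)=2|\Omega|$ as soon as $k|v|$ exceeds the diameter of $\Omega$, subadditivity gives
\begin{equation}\label{eq:Dlow}
D(v)\geq c\min\{1,|v|\}.
\end{equation}
The first lemma says that a typical configuration determines the point $y$ as precisely as $D$ allows.

\begin{lem}\label{l:atom}
Let $Q\subset H$ be a box of diameter at most $1$. Suppose that every translate of $Q$ contains a point $\ell_H$ with $\ell\in L$, $|\ell_E|\leq R$. Then $P_R$ is constant on a measurable set $F\subset\Omega$ such that
\[
|F|\geq\frac{|\Omega|}{2p_\Omega(R)}\qquad\text{and}\qquad D(y-y')\leq C\sup_{Q-Q}D\quad\text{for all }y,y'\in F.
\]
\end{lem}

\begin{proof}
Tile $H$ by translates $Q_i$ of $Q$, and choose in each a point $h_i$ of the form $\ell_H$ with $|\ell_E|\leq R$. For $y\in\Omega$ let
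\[
\Delta(y)=\sum_i\int_{Q_i}\big|\one_\Omega(y+x)-\one_\Omega(y+h_i)\big|\,dx .
\]
Only the tiles which meet $\Omega-\Omega$ contribute, and their total measure is at most $C$. Integrating first in $y$, we obtain $\int_\Omega\Delta\leq C\sup_{Q-Q}D$. So $\Delta\leq C\sup_{Q-Q}D$ on a set of measure at least $|\Omega|/2$. Let $F$ be the part of this set on which $P_R$ takes its most frequent value.

The number $\Delta(y)$ is the $L^1$ distance from $\one_\Omega(y+\cdot)$ to a step function which depends only on $P_R(y)$. Hence $D(y-y')\leq\Delta(y)+\Delta(y')$ for $y,y'\in F$.
\end{proof}

No translate $F+\ell_H$ with $|\ell_E|\leq R$ is cut by the boundary of the window. Next to a flat piece of the boundary, this is a condition on the lattice. We shall use Khinchin's flatness theorem, see~\cite{KL}: if a convex body contains no point of a lattice, then some non-zero vector $\xi$ of the dual lattice has the property that $\langle\xi,\cdot\rangle$ varies on the body by at most a constant depending only on the dimension.

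\begin{lem}\label{l:dual}
Let $L'\subset E\times H$ be a lattice, let $J>0$, $b\geq1$ and $M\geq2b$, and let $W,F\subset H$ be measurable. Suppose that
\begin{enumerate}[(1)]
\item $F$ has diameter at most $b$, and $\one_W$ is constant on $F+\ell_H$ for each $\ell\in L'$ with $|\ell_E|\leq J$;
\item there are a half-space $\Pi$ with unit normal $u$ and a point $z\in\partial\Pi$ such that $|(W\triangle\Pi)\cap B_M(z)|<|F|/4$.
\end{enumerate}
Then the dual of $L'$ contains a vector $\xi\neq0$ with
\[
|\xi_E|\leq C/J,\qquad |\xi_H|\leq C/|F|,\qquad \dist(\xi_H,\R u)\leq C/M,
\]
where $C$ depends only on $d$, $m$ and $b$.
\end{lem}

\begin{proof}
Choose $y_0$ in the convex hull of $F$ so that the hyperplane $y_0+u^\perp$ bisects the measure of $F$. Put $\theta=|F|/(8(2b)^{m-1})$, and note that $\theta<M/2$. The points of $F$ within distance $\theta$ of that hyperplane have measure at most $|F|/4$. Consider the convex body
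\[
\mathcal B=\{(x,y)\in E\times H:|x|\leq J,\ |y|\leq M/2,\ |\langle u,y\rangle|\leq\theta\}.
\]
If $\ell\in L'$ belonged to $\mathcal B+(0,z-y_0)$, then $F+\ell_H$ would lie in $B_M(z)$ and have measure at least $|F|/4$ on each side of $\partial\Pi$. By (1), one of these two parts would be contained in $W\triangle\Pi$, against (2). The flatness theorem thus gives a dual vector $\xi\neq0$ with $|\langle\xi,\cdot\rangle|\leq C$ on $\mathcal B$, and the three bounds follow.
\end{proof}

\section{Windows of finite perimeter}\label{sec:perimeter}

A window has \emph{finite perimeter} if the distributional gradient of $\one_\Omega$ is a finite measure or, equivalently, if $D(v)\leq C|v|$. This is the case whenever $\partial\Omega$ has finite $(m-1)$-dimensional Hausdorff measure. By De Giorgi's theorem~\cite[Chapter~15]{Maggi}, at $|\nabla\one_\Omega|$-almost every point $z$ the sets $(\Omega-z)/r$ converge in $L^1_{\rm loc}$, as $r\to0$, to a half-space whose inner normal is the direction of $\nabla\one_\Omega$ at $z$. We call these unit vectors the normals of $\Omega$. They span $H$, since otherwise a directional derivative of $\one_\Omega$ would vanish, which is impossible for a bounded set of positive measure.

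The lattices
\[
L^{(R)}=\{(\ell_E/R,\;R^{d/m}\ell_H):\ell\in L\}
\]
all have the same covolume. A \emph{limit lattice} of the scheme is a lattice which is the limit of a sequence $L^{(R_j)}$ with $R_j\to\infty$. In accordance with Dani's correspondence~\cite{Dani}, the scheme is called \emph{non-singular} if it has a limit lattice, and \emph{badly approximable} if the family $L^{(R)}$, $R\geq1$, is relatively compact.

\begin{thm}\label{thm:general}
Let $\Omega$ be a window of finite perimeter with $p_\Omega(R)=O(R^d)$. Let $L_\infty$ be a limit lattice such that $L_\infty^*\cap E=\{0\}$. Then the projection of $L_\infty^*$ to $E$ is a group of rank at most $2d$.
\end{thm}

\begin{proof}
Let $L^{(R_j)}\to L_\infty$ and $r_j=R_j^{-d/m}$. The covering radii of the lattices $L^{(R_j)}$ are bounded. Hence, for fixed $J\geq C$ and large $j$, Lemma~\ref{l:atom} applies to a cube of side $Cr_j$ and the radius $JR_j$. By~\eqref{eq:Dlow} and the bound $D(v)\leq C|v|$, it gives a set $F_j$ such that $F_j/r_j$ has diameter at most $C$ and measure at least $cJ^{-d}$.

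Let $u$ be a normal of $\Omega$ and fix a large $M$. For large $j$, Lemma~\ref{l:dual} applies to $L^{(R_j)}$, $\Omega/r_j$ and $F_j/r_j$. The dual vectors which it provides are bounded independently of $j$ and $M$. Letting $j\to\infty$ and then $M\to\infty$, we find a non-zero vector
\[
\xi\in L_\infty^*\cap(E\oplus\R u)\quad\text{with}\quad|\xi_E|\leq C/J.
\]
Let $V_u$ be the real span of $L_\infty^*\cap(E\oplus\R u)$. Since $L_\infty^*$ is discrete, the directions of the vectors $\xi$ approach $\pm u$ as $J\to\infty$. Therefore $u\in V_u$, that is,
\[
V_u=E_u\oplus\R u\quad\text{for a subspace }E_u\subset E.
\]

Take linearly independent normals $u_1,\dots,u_m$. The space $(V_{u_1}+\dots+V_{u_{i-1}})\cap V_{u_i}$ is contained in $E$. As an intersection of rational subspaces it is spanned by vectors of $L^*_\infty$, so it is zero. Thus the sum of the spaces $E_{u_i}$ is direct, and at most $d$ of them are non-zero. For each of the other indices, a non-zero multiple of $u_i$ lies in $L_\infty^*$. The kernel of the projection to $E$ therefore has rank at least $m-d$, and its image has rank at most $(d+m)-(m-d)=2d$.
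\end{proof}

The first consequence allows planar schemes of any rank, and the window need not be symmetric.

\begin{coro}\label{c:rotation}
Let $E=\C$, and let the scheme be non-singular and invariant under a map $(x,y)\mapsto(\omega x,Oy)$ with $O$ linear. If it has a window of finite perimeter with $p_\Omega(R)=O(R^2)$, then $\phi(n)\leq4$.
\end{coro}

\begin{proof}
We may assume that $\phi(n)>2$. A limit lattice $L_\infty$ has the same symmetry. Hence $L_\infty^*\cap E$ is a discrete subgroup of $\C$ invariant under $\omega$, and it is trivial by the classical crystallographic restriction. The projection of $L^*_\infty$ to $E$ is a non-zero $\Z[\omega]$-submodule of $\C$, so its rank is at least $\phi(n)$. Now apply Theorem~\ref{thm:general}.
\end{proof}

\begin{coro}\label{c:codim}
Let $m>d$. For every badly approximable scheme, and for almost every scheme, all windows with $p_\Omega(R)=O(R^d)$ have infinite perimeter.
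\end{coro}

\begin{proof}
It suffices to find a limit lattice whose dual meets both $E$ and $H$ only in $0$, since the rank in Theorem~\ref{thm:general} is then $d+m>2d$. If the scheme is badly approximable, the lattices $L_\infty^{(R)}$, $0<R<\infty$, form a relatively compact family, and so do their duals. A non-zero vector of $L_\infty^*$ in $E$ or in $H$ would give arbitrarily short vectors in these duals. For almost every $L$, Moore's ergodicity theorem shows that every lattice of the same covolume is a limit lattice.
\end{proof}

Let us spell out the case $d=1$. A \emph{natural coding} of the translation by $\tau$ on $\R^m/\Z^m$ is given by a bounded fundamental domain which is divided, up to null sets, into finitely many windows $\Omega_i$, such that the translation acts on $\Omega_i$ as $y\mapsto y+\tau+z_i$ with $z_i\in\Z^m$. Berth\'e, Steiner and Thuswaldner~\cite{BST} and Pytheas Fogg and No\^us~\cite{PFN} used Rauzy fractals to construct natural codings with $2k+1$ words of length $k$ for almost every translation of the $2$-torus. Irregular pieces cannot be avoided in such a construction.

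\begin{coro}
Let $m\geq2$. For every badly approximable $\tau\in\R^m$, and for almost every $\tau$, each piece of a natural coding with $O(k)$ words of length $k$ has infinite perimeter.
\end{coro}

\begin{proof}
Take $L=\{(k,k\tau+z):k\in\Z,\ z\in\Z^m\}$. For almost every $y\in\Omega_i$, the itinerary of $y$ between the times $-R$ and $R$ determines $P_R(y)$. Hence $p_{\Omega_i}(R)=O(R)$. The scheme is badly approximable when $\tau$ is~\cite{Dani}. Moreover, these lattices form an unstable horospherical orbit of the flow $L\mapsto L^{(R)}$, so the forward orbit is dense for almost every $\tau$. Thus the proof of Corollary~\ref{c:codim} applies.
\end{proof}

\section{Symmetric windows for cyclotomic integers}\label{sec:main}

We return to $\Z[\omega]$. Put $s=\phi(n)/2-1$, so that $m=2s$. Choose one embedding from each complex conjugate pair of embeddings of $\Q(\omega)$, and denote them by $\mathrm{id},\sigma_1,\dots,\sigma_s$. Let
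\[
E=\C,\qquad H=\C^s,\qquad x^\star=(\sigma_1(x),\dots,\sigma_s(x)),\qquad L=\{(x,x^\star):x\in\Z[\omega]\}.
\]
Vectors in $H$ are multiplied and divided coordinatewise. The norm of a non-zero algebraic integer is a non-zero integer, so
\begin{equation}\label{eq:norm}
|x\,\sigma_1(x)\cdots\sigma_s(x)|\geq1\qquad\text{for }0\neq x\in\Z[\omega].
\end{equation}
In particular, the scheme is badly approximable by Mahler's compactness criterion. Since the different of $\Q(\omega)$ divides $n$, we have $L^*\subset\frac1nL$.

We call a window \emph{symmetric} if $\omega^\star\Omega$ is a translate of $\Omega$ up to a null set. Then $D(\omega^\star v)=D(v)$. This holds whenever $\omega\Sigma(\Omega)=\Sigma(\Omega)$, because the closure of $\Sigma(\Omega)^\star$ lies between the interior and the closure of $\Omega$. Put
\[
\kappa(R)=\max\Big\{2,\ \sup_{1\leq r\leq R}\frac{p_\Omega(r)}{r^2}\Big\}.
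\]

\begin{thm}\label{thm:main}
Let $\phi(n)\geq6$. There is $\alpha=\alpha(n)>0$ such that for every symmetric window $\Omega$ there is $c>0$ with
\[
\max_{|v|\leq1/R}D(v)\geq c\,R^{-1+c\,\kappa(R)^{-\alpha}}\qquad\text{for all }R\geq1.
\]
\end{thm}

The proof occupies the rest of this section. We show that if $D$ is almost linear over a range of scales, then part of the boundary is almost flat. Lemma~\ref{l:dual} then gives two almost parallel dual vectors, which is arithmetically impossible. The window may be much rougher in one coordinate than in another, so we rescale each coordinate separately. The symmetry ensures that these diagonal rescalings suffice, and~\eqref{eq:norm} ensures that they do not degenerate the lattice.

\subsection{Choice of a scale}

Let $D_j(t)$ be the maximum of $D$ on the disc of radius $t$ about $0$ in the $j$-th coordinate plane of $H$. This function is continuous, non-decreasing and subadditive. For $k\geq0$ define
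\[
\delta_k=2^{-k}|\Omega|,\qquad t_{k,j}=\min\{t:D_j(t)=\delta_k\},\qquad t_k=(t_{k,1},\dots,t_{k,s}).
\]
Subadditivity gives $t_{k+1,j}\leq t_{k,j}/2$ and
\begin{equation}\label{eq:Dup}
D(t_kv)\leq C(1+|v|)\,\delta_k\qquad\text{for }v\in H.
\end{equation}
The failure of linearity is measured by the non-negative numbers
\[
\eta_k=\sum_{j=1}^s\log\frac{t_{k,j}}{2t_{k+1,j}},\qquad S_N=\eta_0+\dots+\eta_{N-1}.
\]
Our aim is to bound $S_N$ from below.

At the level $k$ we use the rescaled objects
\[
R_k=(t_{k,1}\cdots t_{k,s})^{-1},\qquad \Omega_k=\Omega/t_k,\qquad L_k=\{(x/R_k,\;x^\star/t_k):x\in\Z[\omega]\}.
\]
The lattice $L_k$ has the same covolume as $L$, and by~\eqref{eq:norm} its non-zero vectors have length at least $1$. Hence the covering radii of all the $L_k$ are bounded by one constant. Write $g_k=\one_{\Omega_k}$ and
\[
\|f\|_k=\frac1{\delta_kR_k^2}\int_H|f|,\qquad\text{so that}\qquad\|g_k(\cdot+v)-g_k\|_k=\frac{D(t_kv)}{\delta_k}.
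\]
Let $\gamma_\rho$ be the centred Gaussian density on $H$ with covariance $\rho^2I$, and put
\[
\Phi_k(\rho)=\|\nabla(g_k*\gamma_\rho)\|_k .
\]
This is a normalized perimeter of $\Omega_k$ seen at the resolution $\rho$. It is non-increasing in $\rho$, because $\gamma_\rho*\gamma_{\rho'}=\gamma_{\sqrt{\rho^2+\rho'^2}}$.

Let $\epsilon=2^{-l}$ with $l\in\N$. We say that a level $k\geq l$ is \emph{$\epsilon$-regular} if
\begin{enumerate}[(a)]
\item\label{r:a} $S_{k+l}-S_{k-l}\leq1$;
\item\label{r:b} $\Phi_k(\epsilon)-\Phi_k(1/\epsilon)\leq\epsilon$;
\item\label{r:c} $S_k-S_i\leq(k-i)/10$ for all $0\leq i\leq k$.
\end{enumerate}
From now on $\epsilon$ is assumed to be sufficiently small in terms of $\Omega$ and $n$. In particular, regular levels are large. Finding a flat scale by means of a bounded, almost monotone quantity is a device familiar from quantitative differentiation, see for instance~\cite{CKN}.

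\begin{lem}\label{l:regular}
If $N\geq\epsilon^{-2}$ and $S_N\leq\epsilon^2N$, then some level $k\leq N$ is $\epsilon$-regular.
\end{lem}

\begin{proof}
For $t\in(0,\infty)^s$ put
\[
\Psi(t)=\int_H\Big|\int_H\one_\Omega(x-tz)\nabla\gamma_1(z)\,dz\Big|\,dx,\qquad\text{so that}\qquad\Phi_k(\rho)=\frac{\Psi(\rho t_k)}{\rho\,\delta_k}.
\]
Since $\nabla\gamma_1$ has integral zero, we may subtract $\one_\Omega(x)$ in the inner integral. Then~\eqref{eq:Dup} gives $\Phi_k(1)\leq C$. Next let $b\in(0,\infty)^s$ and $\lambda=\sum_j|\log b_j|\leq1$. Replacing $t_k$ by $bt_k$ amounts to replacing the kernel $\nabla\gamma_1(z)$ by $(b_1\cdots b_s)^{-2}(\nabla\gamma_1)(z/b)$. The difference of the two kernels has integral zero and has norm at most $C\lambda$ in $L^1((1+|z|)\,dz)$. Hence
\begin{equation}\label{eq:lip}
|\Psi(bt_k)-\Psi(t_k)|\leq C\lambda\,\delta_k .
\end{equation}

For $l\leq k\leq N-l$ write $\Theta_k=S_{k+l}-S_{k-l}$ and
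\[
e_k=\Phi_{k+l}(1)-\Phi_{k-l}(1)+C_0\Theta_k ,
\]
where $C_0$ is a large constant. If $\Theta_k\leq1$, we use~\eqref{eq:lip} to compare $\epsilon t_k$ with $t_{k+l}$, and $t_k/\epsilon$ with $t_{k-l}$. This gives
\[
0\leq\Phi_k(\epsilon)-\Phi_k(1/\epsilon)\leq e_k.
\]
If $\Theta_k>1$, then $e_k\geq0$ because the numbers $\Phi_i(1)$ are bounded. We have $\sum_k\Theta_k\leq2lS_N$, and by telescoping $\sum_ke_k\leq Cl(1+S_N)\leq Cl\epsilon^2N$. So at most $Cl\epsilon N$ of these levels violate~\eqref{r:a} or~\eqref{r:b}.

For~\eqref{r:c} we argue as in Pliss's lemma. Take the largest $k\leq N$ violating it, together with an index $i$ for which the inequality fails. Then take the largest violating level not exceeding $i$, and so on. The intervals $(i,k]$ obtained in this way are disjoint, contain all violating levels, and have total length at most $10S_N\leq10\epsilon^2N$. For small $\epsilon$, some level in $[l,N-l]$ remains.
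\end{proof}

\subsection{The window at a regular level}

The next lemma is the only place where the symmetry of $\Omega$ is used.

\begin{lem}\label{l:fat}
Let $k$ be $\epsilon$-regular, and let $J\geq C$ and $JR_k\leq R$. There is a set $F\subset H$ of diameter at most $C$ and measure at least $c/(\kappa(R)J^2)$ such that $g_k$ is constant on $F+\ell_H$ for each $\ell\in L_k$ with $|\ell_E|\leq J$.
\end{lem}

\begin{proof}
As the covering radius of $L_k$ is bounded, Lemma~\ref{l:atom} applies to the box $t_k[0,C]^m$ and the radius $JR_k$. Divide the resulting set by $t_k$. Its measure is at least $R_k^2|\Omega|/(2\kappa(R)J^2R_k^2)$. In view of~\eqref{eq:Dup}, it remains to prove that
\[
D(w)\leq C\delta_k\qquad\Longrightarrow\qquad|w/t_k|\leq C'.
\]

We may assume that $|w_j|\geq t_{k,j}$ for some $j$. Let $i\leq k$ be the least level for which $|w_j|\geq t_{i,j}$ for some $j$, and fix such a $j$. Fix also $q\in\N$ with $2^q\geq4ns$. If $i<q$, then $D(w)\geq c$ by~\eqref{eq:Dlow}, which is impossible for large $k$. So $i\geq q$, and every coordinate of $w$ is smaller in modulus than the corresponding coordinate of $t_{i-1}$. Splitting a real number $\lambda$ into its integer and fractional parts, we obtain
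\begin{equation}\label{eq:ray}
D(\lambda w)\leq|\lambda|\,D(w)+2s\delta_i .
\end{equation}

Choose $z$ in the $j$-th coordinate plane with $|z|\leq t_{i-q,j}$ and $D(z)=2^q\delta_i$. The vectors $(\omega^\star)^r$, $0\leq r<n$, span $H$ over $\R$. Expanding the vector $z/w_j$ in them and multiplying by $w$, we get
\[
z=\sum_{r<n}\lambda_r(\omega^\star)^rw,\qquad\lambda_r\in\R,\qquad|\lambda_r|\leq C\,\frac{t_{i-q,j}}{t_{i,j}}\leq Ce^{(k-i)/10},
\]
where the last step uses~\eqref{r:c}. By symmetry and~\eqref{eq:ray},
\[
2^q\delta_i=D(z)\leq Ce^{(k-i)/10}D(w)+2ns\,\delta_i .
\]
Hence $2^{k-i}\leq Ce^{(k-i)/10}$, so $k-i$ is bounded. Using~\eqref{r:c} again, we conclude that $|w/t_k|\leq|t_{i-1}/t_k|\leq C'$.
\end{proof}

\begin{lem}\label{l:flat}
Let $k$ be $\epsilon$-regular and put $M=\epsilon^{-1/(2m+4)}$. There are a half-space $\Pi$ and a point $z\in\partial\Pi$ with $|(\Omega_k\triangle\Pi)\cap B_M(z)|\leq C/M$.
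\end{lem}

\begin{proof}
We omit the index $k$ from $g_k$ and $\|\cdot\|_k$, and put $G=g*\gamma_\epsilon$. By~\eqref{r:a} we have $\epsilon t_{k,j}\leq3t_{k+l,j}$, so~\eqref{eq:Dup} at the level $k+l$ gives $\|g(\cdot+v)-g\|\leq C(\epsilon+|v|)$. Integrating this against $\gamma_\epsilon$ and $|\nabla\gamma_\epsilon|$, we obtain
\begin{equation}\label{eq:G}
\|g-G\|\leq C\epsilon,\qquad\|\nabla G\|\leq C.
\end{equation}

We first show that many unit balls contain a fair share of both the window and its complement. Let
\[
\nu(z)=\min\{|B_1(z)\cap\Omega_k|,\ |B_1(z)\setminus\Omega_k|\}.
\]
By the definition of $t_k$, there is $v$ with $|v|\leq1$ and $\|g(\cdot+v)-g\|=1$. The integral of $|g(\cdot+v)-g|$ over $B_1(z)\cap B_1(z-v)$ is at most $2\nu(z)$. Integration in $z$ gives $\|\nu\|\geq c$. On the other hand,
\begin{equation}\label{eq:sobolev}
\nu(z)\leq 8\int_{B_1(z)}|g-G|+C\,\nu(z)^{1/m}\int_{B_1(z)}|\nabla G| .
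\end{equation}
Indeed, if $\nu(z)$ exceeds the first term, then each of the sets $\{G\geq3/4\}$ and $\{G\leq1/4\}$ has measure at least $\nu(z)/2$ in $B_1(z)$. The Sobolev--Poincar\'e inequality then gives $\nu(z)^{1-1/m}\leq C\int_{B_1(z)}|\nabla G|$. By~\eqref{eq:G} and~\eqref{eq:sobolev}, the set where $\nu<c_0$ contributes at most $C(\epsilon+c_0^{1/m})$ to $\|\nu\|$. Since $\nu$ is bounded, for a suitable constant $c_0>0$ the set $Z=\{\nu\geq c_0\}$ satisfies $\|\one_Z\|\geq c$.

Now let $\rho=2\sqrt m\,M$, and let $u(z)$ be the direction of $\nabla(G*\gamma_\rho)(z)$, or a fixed unit vector if this gradient vanishes. The non-negative function
\[
z\mapsto\int_H\gamma_\rho(z-x)\big(|\nabla G(x)|-\langle u(z),\nabla G(x)\rangle\big)\,dx
\]
has norm $\Phi_k(\epsilon)-\Phi_k(\sqrt{\epsilon^2+\rho^2})$, which is at most $\epsilon$ by~\eqref{r:b}. Put
\[
Y(z)=\int_{B_\rho(z)}\Big(\big|\nabla G-|\nabla G|\,u(z)\big|+|g-G|\Big).
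\]
We have $\gamma_\rho\geq c\rho^{-m}$ on $B_\rho(0)$, and $\big|y-|y|u\big|^2=2|y|(|y|-\langle u,y\rangle)$ for a unit vector $u$. The Cauchy--Schwarz inequality and~\eqref{eq:G} therefore give $\|Y\|\leq CM^m\sqrt\epsilon=CM^{-2}$. So there is a point $z_0\in Z$ with $Y(z_0)\leq CM^{-2}$.

Write $u=u(z_0)$. Let $\mathcal Q\subset B_\rho(z_0)$ be a cube of side $4M$ centred at $z_0$ with one edge parallel to $u$. Let $\bar G$ be obtained by averaging $G$ over the slices of $\mathcal Q$ orthogonal to $u$. The Poincar\'e inequality on the slices gives $\int_{\mathcal Q}|G-\bar G|\leq CMY(z_0)$. As a function of $\langle u,x\rangle$, the average $\bar G$ has total negative variation at most $Y(z_0)/(4M)^{m-1}$. It therefore differs by at most this amount from a non-decreasing function $f$ of $\langle u,x\rangle$. Altogether,
\[
\int_{\mathcal Q}|g-f|\leq CMY(z_0)\leq C/M.
\]
The set $\{f>1/2\}$ is the intersection of $\mathcal Q$ with a half-space $\Pi$, and $|g-\one_\Pi|\leq2|g-f|$ on $\mathcal Q$. Hence $|(\Omega_k\triangle\Pi)\cap\mathcal Q|\leq C/M$. Since $\nu(z_0)\geq c_0>C/M$, the hyperplane $\partial\Pi$ contains a point $z\in B_1(z_0)$, and $B_M(z)\subset\mathcal Q$.
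\end{proof}

\subsection{The arithmetic obstruction}

Everything so far is valid for the quadratic orders as well. The hypothesis $\phi(n)\geq6$ enters in the following statement.

\begin{prop}\label{p:noregular}
There are $\alpha_0=\alpha_0(n)$ and $c>0$ such that, if $\epsilon\leq c\,\kappa(R)^{-\alpha_0}$, then no level $k$ with $R_k\leq\epsilon R$ is $\epsilon$-regular.
\end{prop}

\begin{proof}
Write $\kappa=\kappa(R)$. Choose large constants $J$, $C_1$, $C_2$, $C_3$, in this order, and put
\[
J'=C_1\kappa^{s+1},\qquad\Gamma=C_2\,\kappa J'^2.
\]
Then choose $\alpha_0$ and $c$ so that $M=\epsilon^{-1/(2m+4)}\geq C_3\Gamma^{3(s+1)^2}$. In particular, $J\leq J'\leq1/\epsilon$.

Suppose that $k$ is $\epsilon$-regular, and let $u$ be the normal of the half-space in Lemma~\ref{l:flat}. By Lemmas~\ref{l:fat} and~\ref{l:flat}, we can apply Lemma~\ref{l:dual} to $L_k$ and $\Omega_k$, once with $J$ and once with $J'$. As $L^*\subset\frac1nL$, we obtain non-zero $x,x'\in\Z[\omega]$ such that the vectors $\xi=(R_kx,\,t_kx^\star)$ and $\xi'=(R_kx',\,t_kx'^\star)$ satisfy
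\begin{gather*}
|\xi_E|\leq1,\qquad|\xi_H|\leq C\kappa,\qquad|\xi'_E|\leq C/J'\leq1,\qquad|\xi'_H|\leq\Gamma,\\
\dist(\xi_H,\R u)\leq C/M,\qquad\dist(\xi'_H,\R u)\leq C/M.
\end{gather*}
Here $C$ does not depend on $C_1,C_2,C_3$. By~\eqref{eq:norm}, the product of the $s+1$ complex coordinates of either vector has modulus at least $1$. Consequently $|\xi_H|,|\xi'_H|\geq1$ and $|\xi_E|\geq c\kappa^{-s}$, and all coordinates have modulus between $\Gamma^{-s}$ and $\Gamma$.

Both internal parts are close to the line $\R u$, so $|\xi_H'-\lambda\xi_H|\leq C\Gamma/M$ for some real $\lambda$. For $\zeta=x'/x$, division by the coordinates of $\xi_H$ gives
\[
|\sigma_j(\zeta)-\lambda|\leq C\Gamma^{s+1}/M,\qquad j=1,\dots,s.
\]
The same holds for $\overline{\sigma_j(\zeta)}$, since $\lambda$ is real. Let $\mathcal N\leq\Gamma^{2s+2}$ be the norm of $x$. Then $\mathcal N\zeta\in\Z[\omega]$, and all its conjugates have modulus at most $\Gamma^{3s+3}$. By~\eqref{eq:norm}, two distinct conjugates of $\mathcal N\zeta$ differ by at least $(2\Gamma^{3s+3})^{-s}$. But its images under the $2s$ embeddings $\sigma_j,\bar\sigma_j$ differ by at most $C\Gamma^{3s+3}/M$. By the choice of $M$, these images coincide.

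Thus $\phi(n)-2$ automorphisms of $\Q(\omega)$ agree on $\zeta$. Since $\phi(n)-2>\phi(n)/2$, the stabilizer of $\zeta$ is the whole Galois group, and $\zeta\in\Q$. Then $\xi'=\zeta\xi$, whence
\[
\frac{C}{J'}\geq|\xi'_E|=\frac{|\xi'_H|}{|\xi_H|}\,|\xi_E|\geq c\,\kappa^{-s-1}.
\]
This is false if $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\epsilon$ be the largest power of $2$ allowed by Proposition~\ref{p:noregular}, with $c$ sufficiently small, and let $N=\lfloor\log R/(2s+2)\rfloor$. We claim that
\[
S_N\geq\epsilon^2N-1.
\]
Otherwise $N\geq\epsilon^{-2}$ and $S_N\leq\epsilon^2N$, and Lemma~\ref{l:regular} gives an $\epsilon$-regular level $k\leq N$. For this level,
\[
R_k=R_02^{sk}e^{S_k}\leq R_0e^{(s+1)N}\leq R_0\sqrt R.
\]
Since $\log R\geq\epsilon^{-2}$ and $\epsilon$ is small, the right-hand side is at most $\epsilon R$. This contradicts Proposition~\ref{p:noregular} and proves the claim.

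By the definition of $S_N$, there is $j$ such that $t=t_{N,j}\leq C2^{-N}e^{-S_N/s}$. If $t\leq1/R$, then $D_j(1/R)\geq\delta_N\geq cR^{-1/2}$. If $t>1/R$, then subadditivity gives $\delta_N=D_j(t)\leq2tR\,D_j(1/R)$, and so
\[
D_j(1/R)\geq cR^{-1}e^{S_N/s}\geq c\,R^{-1+\epsilon^2/(2s^2+2s)}.
\]
In both cases the theorem follows with $\alpha=2\alpha_0$.
\end{proof}

\begin{coro}\label{c:gap}
Let $\phi(n)\geq6$ and let $\Omega$ be a symmetric window.
\begin{enumerate}[(1)]
\item If $p_{\Sigma(\Omega)}(R)=O(R^2)$, then $\ldim\partial\Omega>m-1$.
\item If $\Omega$ has finite perimeter, then $p_{\Sigma(\Omega)}(R)\geq cR^2(\log R)^{1/\alpha}$ for arbitrarily large $R$.
\end{enumerate}
\end{coro}

\begin{proof}
We use~\eqref{eq:pp}. The set $\Omega\triangle(\Omega+v)$ lies within distance $|v|$ of $\partial\Omega$. If $\kappa$ is bounded, the $1/R$-neighbourhood of $\partial\Omega$ therefore has measure at least $cR^{-1+c}$ for all $R\geq1$, which proves (1). If $D(v)\leq C|v|$, the theorem gives $\kappa(R)^\alpha\geq c\log R$, which proves (2).
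\end{proof}

\section{Spectra and their acceptance windows}\label{sec:spectra}

Let $\beta\in\Z[\omega]$ be real or complex, with $|\beta|>1$ and $|\sigma_j(\beta)|<1$ for all $j$. Every Pisot-cyclotomic number of order $n$ is such a base. Let $\A\subset\Z[\omega]$ be a finite alphabet containing $0$, so that $X=X^\A(\beta)$ satisfies $X=\beta X+\A$. The closure of $X^\star$ is the attractor $K\subset H$, the unique non-empty compact set with $K=\beta^\star K+\A^\star$. We call $\A$ symmetric if $\omega\A=\A$.

\begin{lem}\label{l:spectrum}
Let $\Lambda\subset\Z[\omega]$ be a non-empty set such that $\Lambda^\star$ is bounded and $\Lambda=\beta\Lambda+\A$. Then $p_\Lambda(R)=O(R^2)$.
\end{lem}

\begin{proof}
As $\Lambda^\star$ is bounded, $\Lambda$ is uniformly discrete and $p_\Lambda$ is finite. We have $\Lambda=\beta^k\Lambda+X_k$, where $X_k=\A+\beta\A+\dots+\beta^{k-1}\A$. The set $X_k$ lies in a disc of radius $C|\beta|^k$ and has a translate inside $\Lambda$, so $\#X_k\leq C|\beta|^{2k}$. If two points $\beta^ky+a$ and $\beta^ky'+a'$, with $y,y'\in\Lambda$ and $a,a'\in X_k$, are within distance $|\beta|^k$, then $|y-y'|\leq C$. The configuration of radius $|\beta|^k$ at $\beta^ky+a$ is therefore determined by $a$ and by the configuration of radius $C$ at $y$. Hence $p_\Lambda(|\beta|^k)\leq p_\Lambda(C)\,\#X_k$.
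\end{proof}

\begin{thm}\label{thm:spectra}
Let $\phi(n)\geq6$, let $\A$ be symmetric, and let $X^\A(\beta)$ be relatively dense.
\begin{enumerate}[(1)]
\item If $X^\A(\beta)=\Sigma(\Omega)$ for a bounded set $\Omega$, then $\ldim\partial\Omega>m-1$.
\item If $\beta$ is a unit, then $\ldim\partial K>m-1$, whether or not $X^\A(\beta)=\Sigma(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (2) put $\Omega=K$. Since $\beta$ is a unit, the equation for $K$ gives $\Sigma(K)=\beta\Sigma(K)+\A$; compare~\cite{HMV} and~\cite{BM}. So in both cases $\Sigma(\Omega)$ is relatively dense, invariant under $\omega$, and satisfies the hypothesis of Lemma~\ref{l:spectrum}. Its upper density is at most a constant times the measure of the closure of $\Omega$, by uniform distribution~\cite{Moody}, so this measure is positive. If $|\partial\Omega|>0$, then $\ldim\partial\Omega=m$. Otherwise $\Omega$ is a symmetric window, and Corollary~\ref{c:gap} applies.
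\end{proof}

Part (2) covers the three relatively dense cubic spectra of~\cite{HMV}. Spectra also show that the gap in Corollary~\ref{c:gap} cannot be made independent of the window.

\begin{prop}\label{p:sharp}
Let $\phi(n)\geq4$ and $\epsilon>0$. There are a Pisot unit $\beta\in\Z[2\cos\frac{2\pi}n]$, a symmetric alphabet $\A$ and an open symmetric window $U$ such that $X^\A(\beta)=\Sigma(U)$ and $\udim\partial U\leq m-1+\epsilon$.
\end{prop}

\begin{proof}
Let $\rho$ be the covering radius of $L$ and put $\mathcal C=\Z[\omega]\cap B_\rho(0)$. The set $\mathcal C^\star$ is uniformly discrete and meets every ball of radius $\rho$ in $H$. By Dirichlet's unit theorem, for every $\delta\in(0,\frac14]$ there is a real unit $\beta\geq4$ with $c\delta\leq|\sigma_j(\beta)|\leq\delta$ for all $j$. Here and below the constants depend only on $n$. Take
\[
\A=\{a\in\beta\mathcal C:|a^\star|\leq(2+\delta)\rho\},\qquad\mathcal F(W)=\beta^\star W+\A^\star .
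\]
Then $\A$ is symmetric and $K\subset B_{3\rho}(0)$. Let $U_0$ be the open ball of radius $2\rho$ about $0$. For $y\in U_0$ there is $w\in\mathcal C$ with $|y/\beta^\star-w^\star|\leq\rho$, and then $\beta w\in\A$. Hence $U_0\subset\mathcal F(U_0)$. The open set $U=\bigcup_k\mathcal F^k(U_0)$ is therefore contained in $K$ and satisfies $\mathcal F(U)=U=\omega^\star U$.

Clearly $X^\A(\beta)\subset\Sigma(U)$. Conversely, let $x\in\Sigma(U)$. Finitely many steps $x\mapsto(x-a)/\beta$ with $a\in\A$ bring $x^\star$ into $U_0$. Further steps, with $a=\beta w$ chosen as above, keep $|x^\star|\leq\rho$ and replace $|x|$ by at most $|x|/4+\rho$. Eventually $|x|\leq2\rho$, and then $x$ is itself a digit. Thus $X^\A(\beta)=\Sigma(U)$.

If $|a^\star|<(2-3\delta)\rho$, then $\beta^\star K+a^\star\subset U_0$. Let $\A'$ be the set of the remaining digits. Their images $a^\star$ are $c\delta$-separated and lie in a shell of thickness $4\delta\rho$, so $\#\A'\leq C\delta^{1-m}$. We have
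\[
\partial U\subset K\setminus U\subset\beta^\star(K\setminus U)+\A'^\star .
\]
By iteration, $\partial U$ is covered by $(C\delta^{1-m})^k$ sets of diameter at most $6\rho\delta^k$. So $\udim\partial U\leq m-1+\log C/\log(1/\delta)$, and it suffices to take $\delta$ small.
\end{proof}

\section{The quadratic orders}

It remains to see that the four quadratic orders are true exceptions. This is well known, see~\cite{Julien,KW1}, and we include the short count.

\begin{thm}\label{thm:restriction}
Let $\phi(n)\geq4$. The following statements are equivalent.
\begin{enumerate}[(1)]
\item $n\in\{5,8,10,12\}$.
\item Some symmetric window with $\ldim\partial\Omega=m-1$ satisfies $p_{\Sigma(\Omega)}(R)=O(R^2)$.
\item Some window of finite perimeter satisfies $p_{\Sigma(\Omega)}(R)=O(R^2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) says that $\phi(n)=4$. It follows from (2) by Corollary~\ref{c:gap}, and from (3) by~\eqref{eq:pp} and Corollary~\ref{c:rotation}.

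Let $\phi(n)=4$, so that $H=\C$, and let $\Omega$ be the regular polygon whose vertices are the $n$-th roots of unity. Each edge is parallel to $e^\star$ for some non-zero $e\in\Z[\omega]$. The number
\[
f(x)=\frac{\bar ex-e\bar x}{\omega-\bar\omega}
\]
belongs to the real quadratic ring $\Z[\omega+\bar\omega]$, and its conjugate is proportional to the signed distance of $x^\star$ from $\R e^\star$. For $|x|\leq R$ and $x^\star\in\Omega-\Omega$ we have $f(x)=O(R)$, while the conjugate of $f(x)$ is bounded. So $f(x)$ takes $O(R)$ values. The edges of all the corresponding polygons $\Omega-x^\star$ thus lie on $O(R)$ lines. These lines divide the plane into $O(R^2)$ regions, segments and points, and $P_R$ is constant on each of them that lies in $\Omega$. Hence (2) and (3) hold.
\end{proof}

\section*{Conclusions}

Among the quasilattices of cyclotomic integers, low complexity and a non-fractal symmetric window are compatible exactly for the orders seen in metallic quasicrystals. In particular, no choice of base or symmetric alphabet removes the fractal windows from the cubic spectra. The reason is the one found in Proposition~\ref{p:noregular}. A flat piece of the boundary requires an irrational element of $\Q(\omega)$ whose internal conjugates all coincide, and such an element exists only when $\phi(n)=4$.

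Three questions are left open. Our gap concerns the box dimension, and we have not proved one for the Hausdorff dimension. For schemes other than the cyclotomic ones we obtain infinite perimeter but no gap, and singular schemes are not covered. Finally, we do not know how close the bound $R^2(\log R)^{1/\alpha}$ in Corollary~\ref{c:gap} is to the least complexity of a window of finite perimeter.

\end{document}
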